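\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Product solutions of six-dimensional supergravity]{Contact metric three-manifolds and the classification of product solutions of six-dimensional supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the solutions of six-dimensional minimal supergravity coupled to a tensor multiplet with constant dilaton whose metric is a product of two three-dimensional metrics and whose three-form either has flux through one of the factors or is (anti-)self-dual. We assume no symmetry, supersymmetry or completeness, and no ansatz for the three-form. There are exactly three families: the $\varepsilon\,$-contact solutions of Murcia and Shahbazi with non-null Reeb vector field, solutions of Bertotti--Robinson type, and waves whose Riemannian factor is round or flat. In particular, the Riemannian factor is always locally homogeneous. The waves include an infinite-dimensional family of three-forms on a single metric.
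\end{abstract}

\maketitle

\section{Introduction}

A bosonic solution of six-dimensional minimal supergravity coupled to a tensor multiplet with constant dilaton is a Lorentzian six-manifold $(M,g)$ with a three-form $H$ such that
\begin{equation}\label{eq:sugra}
\Ric(\nabla^H)=0\,,\qquad \dd H=0\,,\qquad \dd\ast H=0\,,\qquad |H|^2=0\,,
\end{equation}
where $\nabla^H$ is the metric connection with skew-symmetric torsion $H$. Self-dual $H$ corresponds to minimal supergravity. Murcia and Shahbazi \cite{MS} studied \eqref{eq:sugra} in the following setting, which we adopt throughout:
\begin{itemize}
\item $M=N\times X$, where $N$ and $X$ are connected oriented three-manifolds.
\item $g=\chi\oplus h$, where $\chi$ is Lorentzian and $h$ is Riemannian.
\end{itemize}
Their main result \cite[Theorem 1.1]{MS} constructs a solution from a pair of $\varepsilon\eta\,$-Einstein $\varepsilon\,$-contact structures on $N$ and $X$, by means of a specific ansatz for $H$. It gives a sufficient condition only. We prove a necessary and sufficient one.

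We say that $H$ \emph{has flux} if its pull-back to some slice $N\times\{y\}$ or $\{x\}\times X$ is not identically zero. For closed $X$ this holds whenever $\int_XH\neq0$ or $\int_X\ast H\neq 0$. Every solution constructed in \cite{MS} has flux or is self-dual. For a section $P$ of $T^*N\otimes T^*X$ over $M$ we define three-forms $\Omega^\pm(P)$ by linearity from
\[
\Omega^\pm(\alpha\otimes\beta)=\ast_\chi\alpha\wedge\beta\pm\alpha\wedge\ast_h\beta\,.
\]
We write $\curl=\ast\dd$ on either factor, and $\nu_\chi,\nu_h$ for the volume forms.

\begin{thm}\label{thm:main}
Let $H$ have flux or be (anti-)self-dual. Then $(\chi\oplus h,H)$ solves \eqref{eq:sugra} if and only if, after possibly reversing the orientation of $X$, it belongs to one of the following families, in which $\lambda\in\mathbb R$ is a constant.
\begin{enumerate}
\item[(I)] \emph{Contact type.} There are constants $\mu,\varepsilon\neq0$ and one-forms $\alpha\in\Omega^1(N)$, $\beta\in\Omega^1(X)$ with $\curl\alpha=\mu\alpha$, $\curl\beta=\mu\beta$, $|\alpha|^2=\varepsilon$, $|\beta|^2=1$ and
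\begin{gather*}
H=\lambda(\nu_\chi+\nu_h)+\Omega^+(\alpha\otimes\beta)\,,\\
\Ric^\chi=-\tfrac12(\lambda^2+\varepsilon)\chi+\alpha\otimes\alpha\,,\qquad \Ric^h=\tfrac12(\lambda^2+\varepsilon)h-\varepsilon\,\beta\otimes\beta\,.
\end{gather*}
\item[(II)] \emph{Bertotti--Robinson type.} Here $\lambda\ne0$. There are a constant $\theta$, a closed and co-closed $\alpha\in\Omega^1(N)$ and a parallel $\beta\in\Omega^1(X)$ with $|\alpha|^2=|\beta|^2=1$ and
\begin{gather*}
H=\sqrt2\,\lambda\,(\ast_\chi\alpha+\ast_h\beta)\wedge(\cos\theta\,\alpha+\sin\theta\,\beta)\,,\\
\Ric^\chi=-\lambda^2(\chi-\alpha\otimes\alpha)\,,\qquad \Ric^h=\lambda^2(h-\beta\otimes\beta)\,.
\end{gather*}
\item[(III)] \emph{Waves.} The metric $h$ has constant curvature $\lambda^2/4$, and
\[
H=\lambda(\nu_\chi+\nu_h)+\Omega^+(P)\,,\qquad \Ric^\chi=-\tfrac12\lambda^2\chi+PP^t\,,
\]
where $P\colon TX\to TN$ has null image, $\dv_NP=\dv_XP=0$ and $\curl_NP=\curl_XP$.
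\end{enumerate}
\end{thm}

After a constant rescaling and a choice of orientations, family (I) is the family of \cite{MS} with non-null Reeb vector field. (Their coefficient $l/3$ is $l$ in our normalization of the wedge product.) So their ansatz is forced in this case. Their solutions with null Reeb vector field are members of (III) with $P=\alpha\otimes\beta$ for one-forms on the factors. Example \ref{ep:hopf} shows that (III) is strictly larger. The hypothesis on $H$ can often be read off from the metric:

\begin{cor}\label{cor:main}
Let $(\chi\oplus h,H)$ solve \eqref{eq:sugra}.
\begin{enumerate}
\item If at some point $\Scal^h$ is not an eigenvalue of $\Ric^h$, for instance if $\Ric^h>0$ at some point, then $H$ has flux, and Theorem \ref{thm:main} applies.
\item Whenever Theorem \ref{thm:main} applies, $(X,h)$ is locally isometric to $\mathbb R^3$, $S^2\times\mathbb R$, the Heisenberg group, a round or Berger sphere, or a left-invariant metric on $\mathrm{SU}(2)$ with Ricci eigenvalues $(\lambda^2,0,0)$.
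\end{enumerate}
\end{cor}

For minimal supergravity, Theorem \ref{thm:main} has no hypothesis beyond the product structure. For the full theory we fall short in one case: we do not classify the solutions that have no flux and are neither self-dual nor anti-self-dual (Remark \ref{rem:open}). Also, the theorem characterizes each family by equations, and we do not list all their solutions.

The closest earlier works are \cite{MS} and its survey \cite{Murcia}, and we know of no previous converse to their construction. Supersymmetric solutions of minimal supergravity were characterized in \cite{GMR}, and Kundt solutions without supersymmetry are studied in \cite{GS}. Homogeneous members of (I) and (III) are known in string theory as warped $\mathrm{AdS}_3\times S^3$ backgrounds, see \cite{EG}. Family (II) contains the classical solution on $\mathrm{AdS}_2\times S^2\times\mathbb R^2$. For three-dimensional Kundt metrics see \cite{CPS}. The symmetry of the Ricci spectrum that appears in Section \ref{sec:time} reflects the six-dimensional Rainich conditions of \cite{LRT}. It will make the Ricci eigenvalues of both factors constant. This alone is far from sufficient, since three-dimensional metrics with constant Ricci eigenvalues depend on arbitrary functions \cite{Kowalski,Bryant}.

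Section \ref{sec:forms} rewrites \eqref{eq:sugra} on a product and distinguishes two algebraic types of solution. Section \ref{sec:three} contains two lemmas on three-manifolds. Sections \ref{sec:null} and \ref{sec:time} treat the two types. Section \ref{sec:proof} proves the results above and describes the waves.

\section{Three-forms on a product of three-manifolds}\label{sec:forms}

We identify vectors with one-forms and use the determinant inner product on forms, with $\omega\wedge\ast\omega'=\langle\omega,\omega'\rangle\nu$. When $\dd\ast H=0$, the first equation in \eqref{eq:sugra} reads $\Ric^g(u,v)=\frac12\langle\iota_uH,\iota_vH\rangle$. On either factor we put $u\times v=\ast(u\wedge v)$. Then $\iota_u\ast\alpha=\alpha\times u$ and $\dv(u\times v)=\langle\curl u,v\rangle-\langle u,\curl v\rangle$.

We orient $M$ by $\nu_\chi\wedge\nu_h$. Every three-form is uniquely a sum of a self-dual and an anti-self-dual part:
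\[
H=\big[p(\nu_\chi-\nu_h)+\Omega^+(P)\big]+\big[q(\nu_\chi+\nu_h)+\Omega^-(Q)\big]\,.
\]
It has flux exactly when $(p,q)\not\equiv0$. Reversing the orientation of $X$ exchanges $(p,P)$ and $(q,Q)$. We regard $P,Q$ as maps $TX\to TN$ and set $2\Sigma=p^2+q^2+|P|^2+|Q|^2$. The cofactor tensor of $P=\sum\alpha_i\otimes\beta_i$ is
\[
P^\#=\sum_{i<j}(\alpha_i\times\alpha_j)\otimes(\beta_i\times\beta_j)\,.
\]

\begin{prop}\label{prop:eqs}
Equations \eqref{eq:sugra} are equivalent to
\begin{gather}
pq+\langle P,Q\rangle=0\,,\qquad pP+qQ=P^\#-Q^\#\,,\label{eq:alg}\\
\Ric^\chi=-\Sigma\chi+PP^t+QQ^t\,,\qquad \Ric^h=\Sigma h-P^tP-Q^tQ\,,\label{eq:ric}\\
\dd_Xp=\dv_NP\,,\quad \dd_Np=-\dv_XP\,,\quad \curl_NP=\curl_XP\,,\label{eq:P}\\
\dd_Xq=\dv_NQ\,,\quad \dd_Nq=-\dv_XQ\,,\quad \curl_NQ=-\curl_XQ\,.\label{eq:Q}
\end{gather}
Moreover, $\Scal^\chi=-\Scal^h$ is constant.
\end{prop}

\begin{proof}
The form $H$ is closed and co-closed if and only if both of its chiral parts are closed. The components of bidegree $(3,1)$, $(1,3)$ and $(2,2)$ of these two conditions are \eqref{eq:P} and \eqref{eq:Q}. Put $a=p+q$, $b=q-p$, $A=P+Q$, $B=P-Q$. For $u\in TN$ and $w\in TX$ we have
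\begin{align*}
|H|^2&=-a^2-|A|^2+b^2+|B|^2=-4(pq+\langle P,Q\rangle)\,,\\
|\iota_uH|^2&=-(a^2+|A|^2)|u|^2+|A^tu|^2+|B^tu|^2\,,\\
|\iota_wH|^2&=(b^2+|B|^2)|w|^2-|Aw|^2-|Bw|^2\,,\\
\langle\iota_uH,\iota_wH\rangle&=(-aA+bB+2P^\#-2Q^\#)(u,w)\,.
\end{align*}
Since $\Ric^g$ has no mixed component, these give \eqref{eq:alg} and \eqref{eq:ric}. The traces in \eqref{eq:ric} add up to zero, and each depends on one factor only.
\end{proof}

\begin{lemma}\label{lem:rank}
At a point where $Q=0$, the tensor $P$ has rank at most one and $pP=0$. The same holds with $(p,P)$ and $(q,Q)$ exchanged.
\end{lemma}

\begin{proof}
We have $pP=P^\#$. Rank two is impossible, because then $P^\#$ has rank one. In rank three, $p\neq0$ and $pP^tP=P^tP^\#$ is a multiple of $h$, whereas $P^tP$ has Lorentzian signature.
\end{proof}

The bilinear form $E=PP^t+QQ^t$ on $TN$ is positive semi-definite.

\begin{definition}
A solution is of \emph{null type} at a point if $E(k,k)=0$ for some null vector $k\neq0$, and of \emph{time-like type} otherwise. It is \emph{standard} on an open set if $p$ and $q$ are constant there and one of the following holds:
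\begin{enumerate}
\item[(a)] $p=0$ and $Q=0$, or $q=0$ and $P=0$;
\item[(b)] $pq\neq0$, $P=qK$ and $Q=-pK$, where $K$ has rank one and $|K|^2=1$.
\end{enumerate}
\end{definition}

Our goal is to show that a solution is standard on a dense open subset of $\{(p,q)\neq0\}$. To \emph{shrink} will mean to pass to a smaller non-empty product of connected open sets. We do so whenever we need a tensor to have constant rank, or a function to vanish everywhere or nowhere.

\section{Three-manifolds with constant Ricci eigenvalues}\label{sec:three}

Given an oriented orthonormal frame $(e_0,e_1,e_2)$ on $X$, define functions $n_i$ and $v^i_k$ by
\[
\curl e_i=n_ie_i+\sum_{k\neq i}v^i_k\,e_k\times e_i\,.
\]
On $N$ we use the same definition, with $\gamma_i,m_i,u^i_k$ in place of $e_i,n_i,v^i_k$ and with $\gamma_0$ time-like. In this section the frame diagonalizes the Ricci endomorphism, with \emph{constant} eigenvalues denoted by $r_i$ on $X$ and by $-r_i$ on $N$. With this convention the statements below hold on both factors. The contracted Bianchi identity is
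\begin{equation}\label{eq:bianchi}
\sum_{i\neq k}(r_k-r_i)\,v^i_k=0\,,\qquad k=0,1,2\,.
\end{equation}
We call the frame \emph{horizontally parallel} if $v^i_k=0$ for $k=1,2$. This means that $e_0$ is geodesic and that $e_1,e_2$ are parallel along $e_0^\perp$ for the connection induced on $e_0^\perp$. For such a frame put $v_i=v^i_0$, $\Theta=v_1+v_2$ and $w_i=\frac12(n_0+n_1+n_2)-n_i$. By Appendix \ref{app},
\begin{equation}\label{eq:curv}
\begin{gathered}
r_0=-\Theta'-v_1^2-v_2^2+2w_1w_2\,,\qquad n_0'=-\Theta n_0\,,\\
r_1=-v_1'-\Theta v_1+2w_0w_2\,,\qquad r_2=-v_2'-\Theta v_2+2w_0w_1\,,
\end{gathered}
\end{equation}
where the prime is the derivative in the $0$-th direction. For contact metrics the next lemma is essentially contained in \cite{BKS}.

\begin{lemma}\label{lem:eta}
Let $r_0\neq r_1=r_2=c$. Then $e_0$ is geodesic and divergence-free. The symmetric part $\sigma$ of $\nabla e_0$, whose eigenvalues on $e_0^\perp$ we denote by $\pm|\sigma|$, satisfies
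\begin{equation}\label{eq:ray}
r_0=\tfrac12n_0^2-2|\sigma|^2\,,\qquad \nabla_{e_0}\sigma=0\,.
\end{equation}
If $n_0$ is constant, then one of the following holds:
\begin{enumerate}
\item $\sigma=0$, so $e_0$ is Killing, and its local orbit space has Gauss curvature $c+\frac12n_0^2$ (the opposite on $N$);
\item $\sigma\neq0$, $c=0$, and there is a frame with $v^i_k=0$, constant $n_i$, $n_0=n_1+n_2$ and $r_0=2n_1n_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:bianchi}. On $e_0^\perp$ we have $L=\nabla e_0=\sigma\pm\frac12n_0J$, where $J$ is the rotation by a right angle. Hence $L^2=(|\sigma|^2-\frac14n_0^2)\mathrm{Id}$, and the Riccati equation $\nabla_{e_0}L+L^2=-\frac12r_0\mathrm{Id}$ gives \eqref{eq:ray}.

Let $n_0$ be constant, so that $|\sigma|$ is constant. Case (1) is O'Neill's formula. If $\sigma\neq0$, the vanishing of $\Ric(e_0,e_i)$ for $i=1,2$ says that $\sigma$ is divergence-free along $e_0^\perp$. As $|\sigma|$ is constant, its eigenframe is horizontally parallel, with $v_1=-v_2=|\sigma|$ and $n_1=n_2$. Since $\nabla_{e_0}\sigma=0$, we have $w_0=0$ (Appendix \ref{app}). Then \eqref{eq:curv} gives $c=0$, and a rotation by $\pi/4$ yields the frame in (2).
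\end{proof}

\begin{lemma}\label{lem:distinct}
Let the frame be horizontally parallel, with $r_0>|r_1|,|r_2|$ and $r_1\neq r_2$.
\begin{enumerate}
\item If $n_0$ is constant, then $r_1+r_2\neq0$.
\item If $n_0$ and one of $n_1,n_2$ are constant, then $r_0,r_1,r_2$ determine $(n_0,n_1,n_2)$ up to a common sign, and $n_0n_1n_2\neq0$.
\item The functions $n_1$ and $n_2$ do not both vanish identically.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:bianchi}, $v_i=c_i\Theta$ for constants with $c_1+c_2=1$ and $c_1c_2<0$.

Suppose that $n_0$ is a non-zero constant. Then $\Theta=0$, so $r_i=2w_jw_k$ for $\{i,j,k\}=\{0,1,2\}$. No $w_i$ vanishes, since $r_0\neq0$ and $r_1\ne r_2$. Thus the $w_i$ are determined up to a common sign. The identities $r_j+r_k=2w_in_i$ give (1) and (2) in this case.

Suppose that $n_0=0$. Then $w_2=-w_1$, and \eqref{eq:curv} gives
\[
r_0-r_1-r_2=2c_1c_2\Theta^2-2w_1^2\le0\,,\qquad r_1-c_1(r_1+r_2)=\tfrac12(n_1^2-n_2^2)\,.
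\]
The first relation proves (1). If one of $n_1,n_2$ is constant, then both are, and so is $\Theta$. But then $r_0=-v_1^2-v_2^2-2w_1^2\leq0$, which is false. This proves (2).

If $n_1=n_2=0$, then $r_i=-c_i(\Theta'+\Theta^2)-\frac12n_0^2$ for $i=1,2$. As $c_1\neq c_2$, the function $n_0$ is constant, and this contradicts (2).
\end{proof}

\section{Solutions of null type}\label{sec:null}

\begin{prop}\label{prop:null}
A solution of null type with $(p,q)\neq0$ is standard after shrinking.
\end{prop}

\begin{proof}
We have $P^tk=Q^tk=0$ for a null vector $k$. So $-\Sigma$ is an eigenvalue of $\Ric^\chi$. Also $P^tP+Q^tQ$ has rank at most two, so $\Sigma$ is an eigenvalue of $\Ric^h$. Hence $\Sigma$ is constant. It follows that $E$ is a tensor on $N$, and that $\lambda^2:=p^2+q^2=-\Scal^\chi-\Sigma$ is constant.

After shrinking, $k$ is part of a frame $(k,l,s)$ on $N$ with $l$ null, $\langle k,l\rangle=|s|^2=1$, $s\perp k,l$ and $s\times k=k$. Then $l\times k=-s$. The $s$-component of the second equation in \eqref{eq:alg} shows that
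\[
P=q\,s\otimes w+k\otimes\xi\,,\qquad Q=-p\,s\otimes w+k\otimes\xi'
\]
for vectors $w,\xi,\xi'\in TX$. The rest of \eqref{eq:alg} becomes
\begin{equation}\label{eq:nullalg}
pq\,(1-|w|^2)=0\,,\qquad p\xi+q\xi'=w\times(q\xi+p\xi')\,.
\end{equation}
Since $\Ric^h=\Sigma h-\lambda^2w\otimes w$ and $2\Sigma=\lambda^2(1+|w|^2)$, the vector $w$ is a field on $X$ of constant length. We may assume $q\neq0$. If $w=0$, then $p=0$ and $\xi'=0$, and we are done.

Let $w\neq0$. By Lemma \ref{lem:eta}, $\dv w=0$ and $\curl w=\mu w$ for a function $\mu$ on $X$. We have $\langle w,p\xi+q\xi'\rangle=0$, and $\langle w,q\xi-p\xi'\rangle=E(s,l)$ is a function on $N$. Replacing $s$ by $s+fk$ for a suitable function $f$ on $N$, we arrange that $\xi,\xi'\perp w$. Put $e=w/|w|$, and regard $w^\perp$ as a complex line with $i=e\times(\cdot)$. Then \eqref{eq:nullalg} gives $\xi'=U\xi$, where
\[
U=-\frac{p-iq|w|}{q-ip|w|}\,.
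\]

The equations for $\dd_Np$ and $\dd_Nq$ read
\[
k(p)=k(q)=0\,,\quad s(p)=-w(q)\,,\quad s(q)=w(p)\,,\quad l(p)=-\dv\xi\,,\quad l(q)=-\dv\xi'\,.
\]
As $p^2+q^2$ is a non-zero constant, $s$ and $w$ annihilate $p$ and $q$. Put $\dot\xi=k(\xi)+(\dv k)\xi$, and likewise for $\xi'$. The equations for $\dd_Xp$ and $\dd_Xq$ then give $\dd_Xp=\dot\xi$ and $\dd_Xq=\dot\xi'$. Next,
\[
\curl_NP=\big(q\curl s-l(q)k\big)\otimes w+\curl k\otimes\xi-s\otimes k(\xi)+k\otimes s(\xi)\,,
\]
and similarly for $Q$. We pair the curl equations with $k$, $s$ and $l$ in turn.

Pairing with $k$ gives $\langle\curl s,k\rangle=0$. Therefore $\dv k=\dv(s\times k)=-\langle\curl k,s\rangle$.

Pairing with $s$ now gives
\[
\langle\curl s,s\rangle=\mu\,,\qquad \dot\xi=w\times\dd_Xq\,,\qquad \dot\xi'=w\times\dd_Xp\,.
\]
So $\mu$ is constant. Moreover $\dd_Xq=w\times(w\times\dd_Xq)=-|w|^2\dd_Xq$, whence $\dd_Xp=\dd_Xq=0$. Since $\Sigma>0$, Lemma \ref{lem:eta} shows that $e$ is Killing and that its orbit space has positive curvature.

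Pairing with $l$, and writing $\mathcal D=s(\cdot)+\langle\curl k,l\rangle$, gives
\[
\big(q\langle\curl s,l\rangle-l(q)\big)w+\mathcal D\xi=\curl\xi\,,\qquad \mathcal D\xi'=-(\curl\xi')^\perp\,,
\]
where $\perp$ is the projection to $w^\perp$. We have $(\curl\xi)^\perp=i\mathcal L_e\xi$, and $U$ commutes with $\mathcal D$ and with $i\mathcal L_e$. Hence $i\mathcal L_e\xi=\mathcal D\xi=-i\mathcal L_e\xi$. So for each $x\in N$ the field $\xi$ descends to the orbit space.

On that surface $\xi$ has constant divergence and constant curl, by the equations above. It has constant length, because $(1+|U|^2)|\xi|^2=E(l,l)$. A unit vector field with constant divergence $c_1$ and constant curl $c_2$ forces the Gauss curvature to be $-c_1^2-c_2^2\le0$. Therefore $\xi=\xi'=0$ and $l(p)=l(q)=0$. Thus $p$ and $q$ are constant, and \eqref{eq:nullalg} gives (a) or (b).
\end{proof}

\section{Solutions of time-like type}\label{sec:time}

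\begin{prop}\label{prop:time}
A solution of time-like type with $(p,q)\neq0$ is standard after shrinking.
\end{prop}

The proof occupies this section. We find a normal form for $H$ and then consider three cases.

\subsection{Normal form}

Since $E$ is positive on the null cone, it attains a minimum on the unit time-like vectors. It is therefore diagonal in an orthonormal frame $(\gamma_0=t,\gamma_1,\gamma_2)$. Let $E_i=E(\gamma_i,\gamma_i)$. The eigenvalues $-r_i$ of $\Ric^\chi$ satisfy
\begin{equation}\label{eq:dec}
r_0-r_i=E_0+E_i>0\,,\qquad r_0+r_i=p^2+q^2+E_j>0\,,\qquad \{i,j\}=\{1,2\}\,.
\end{equation}
In particular $t$ may be taken to be a field on $N$. Let $T=-t$, so that $\langle t,T\rangle=1$.

Write $H=t\wedge F+\ast_5B$, where $F$ and $B$ are two-forms on the Euclidean five-space $t^\perp\subset TM$. As $t$ is a Ricci eigenvector, $F\wedge B=0$. Hence $F$ and $B$ have a common unit kernel vector $z$. Indeed, if one of them has rank four, the other annihilates its kernel; otherwise both are decomposable and they live in a three-space. Therefore
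\[
H=t\wedge F+z\wedge G\,,\qquad F,G\in\Lambda^2V\,,\qquad V=\{t,z\}^\perp\,.
\]
On $\Lambda^2V$ we use the inner product $(\cdot,\cdot)=\frac12\langle\cdot,\cdot\rangle$, with norm $\|\cdot\|$. From $|H|^2=0$ and $\Ric(t,z)=0$ we get
\begin{equation}\label{eq:FG}
\|F\|^2=\|G\|^2=r_0\,,\qquad (F,G)=0\,.
\end{equation}
So $z$ is a Ricci eigenvector with eigenvalue $r_0$. By \eqref{eq:dec} this is not an eigenvalue of $\Ric^\chi$, so $z\in TX$.

Thus $V=D_N\oplus D_X$, where $D_N\subset TN$ and $D_X\subset TX$ are planes with area forms $\nu_N$ and $\nu_X$. We call their directions \emph{horizontal}. Correspondingly,
\[
P=P_0\,t\otimes z+\tilde P\,,\qquad Q=Q_0\,t\otimes z+\tilde Q\,,\qquad \tilde P,\tilde Q\in D_N\otimes D_X\,.
\]
Orient $V$ by $\nu_N\wedge\nu_X$. Let $F_\pm,G_\pm\in\Lambda_\pm$ be the (anti-)self-dual parts of $F$ and $G$, and let $\nu_\pm=\nu_N\pm\nu_X$. Then
\begin{equation}\label{eq:nu}
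2(F,\nu_\pm)=p+q\pm(P_0-Q_0)\,,\qquad 2(G,\nu_\pm)=-P_0-Q_0\pm(q-p)\,.
\end{equation}

Viewing two-forms as skew endomorphisms, we have $\Ric|_V=F_+F_--G_+G_-$. This corresponds to the tensor $R=F_+\otimes F_--G_+\otimes G_-$, of rank at most two. Since $\Ric$ preserves $D_N$, we have $R=c\,\nu_+\otimes\nu_-+R'$ with $R'\in\nu_+^\perp\otimes\nu_-^\perp$. If $R'$ had rank two, then $F$ and $G$ would be orthogonal to $\nu_\pm$, and $p=q=0$. So, in suitable frames with $e_0=z$,
\[
R=c\,\nu_+\otimes\nu_-+r\,\omega_+\otimes\omega_-\,,\qquad \omega_\pm=\gamma_1\wedge e_1\mp\gamma_2\wedge e_2\,.
\]
The Ricci eigenvalues on $\gamma_1,\gamma_2,e_1,e_2$ are $-c-r$, $-c+r$, $c-r$, $c+r$. Hence $\Ric^h$ has eigenvalues $r_0,r_1,r_2$, and these are \emph{constant}. As $r_0$ is simple, $z$ is a field on $X$. If $r\neq0$, the frames are Ricci eigenframes, so each depends only on its own factor.

If $R$ has rank at most one, then $F_+,G_+$ or $F_-,G_-$ are linearly dependent. The change $(z,e_2)\mapsto(-z,-e_2)$ exchanges $\Lambda_+$ and $\Lambda_-$. So in that case we may assume that $F_+,G_+$ are dependent.

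The $t\otimes z$ components of the curl equations are
\begin{equation}\label{eq:twist}
P_0(m_0-n_0)=0\,,\qquad Q_0(m_0+n_0)=0\,.
\end{equation}
Write $\dd t=A_N\wedge t+m_0\nu_N$ and $\dd z=A_X\wedge z+n_0\nu_X$ with $A_N\in D_N$, $A_X\in D_X$. Put $C=\frac12(A_N+A_X)$ and $W=\frac12(A_N-A_X)$. Let $\dd_V$ be the exterior derivative followed by restriction to $V$. We have $\ast H=-t\wedge\ast G-z\wedge\ast F$. The components of $\dd H=\dd\ast H=0$ in $t\wedge\Lambda^3V$ and $z\wedge\Lambda^3V$ are therefore
\begin{equation}\label{eq:hor}
\dd_VF_\pm+C\wedge F_\pm+W\wedge F_\mp=0\,,\qquad \dd_VG_\pm+C\wedge G_\pm-W\wedge G_\mp=0\,.
\end{equation}
We will often use that wedging with a non-zero element of $\Lambda_\pm$ is injective on $V$.

\subsection{The case $cr\neq0$ does not occur}

Here $R$ has rank two, so $F$ and $G$ lie in the span of $\nu_\pm,\omega_\pm$. After rotating $(e_1,e_2)$ by a right angle, we have $P=\sum P_i\gamma_i\otimes e_i$ and $Q=\sum Q_i\gamma_i\otimes e_i$. We first show that both frames are horizontally parallel. By symmetry it suffices to prove that $a_j:=u^j_2+iv^j_2$ vanishes for $j=0,1$. Define
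\[
\varphi=p-iP_2\,,\qquad \varphi'=q-iQ_2\,,\qquad \psi=P_0+iP_1\,,\qquad \psi'=Q_0-iQ_1\,.
\]
Equations \eqref{eq:alg} and \eqref{eq:ric} give
\begin{gather*}
|\varphi|^2+|\varphi'|^2=r_0+r_1\,,\qquad |\psi|^2+|\psi'|^2=r_0-r_1\,,\qquad \varphi\bar\psi+\bar\varphi'\psi'=0\,,\\
\re(\varphi\bar\varphi'-\psi\bar\psi')=0\,,\qquad \varphi^2+\varphi'^2-\psi^2-\psi'^2=2r_2\,.
\end{gather*}
Hence $\psi=\bar\zeta\varphi'$ and $\psi'=-\zeta\varphi$, where $\zeta=|\zeta|e^{i\vartheta}$ has constant non-zero modulus, and
\begin{equation}\label{eq:curve}
\re\big((1+\zeta^2)\varphi\bar\varphi'\big)=0\,,\qquad (1-\zeta^2)\varphi^2+(1-\bar\zeta^2)\varphi'^2=2r_2\,.
\end{equation}
Let $\partial=\gamma_2+ie_2$. Take the $\gamma_2$ and $e_2$ components of the divergence equations in \eqref{eq:P}, and the $t\otimes e_1$ and $\gamma_1\otimes z$ components of the curl equation. They say that
\begin{equation}\label{eq:dphi}
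\partial\varphi=\tfrac12(a_0+a_1)(\bar\varphi-\varphi)\,,\qquad \partial\psi=-a_0\re\psi-ia_1\im\psi\,.
\end{equation}
By \eqref{eq:Q}, the same equations hold for $\varphi'$ and $\psi'$. By \eqref{eq:bianchi}, $(a_0,a_1)=a\,(c_0,c_1)$ for a complex function $a$ and non-zero real constants $c_0,c_1$. Put $\kappa=c_0\re\zeta+ic_1\im\zeta\neq0$. Substituting for $\psi$ and $\psi'$ in \eqref{eq:dphi} gives
\begin{equation}\label{eq:theta}
-i\zeta\varphi\,\partial\vartheta=a\kappa\bar\varphi\,,\qquad i\bar\zeta\varphi'\,\partial\vartheta=a\bar\kappa\bar\varphi'\,.
\end{equation}

Suppose that $a\neq0$ on an open set. Then $\partial\vartheta\neq0$ there, and we shrink so that $\im\zeta^2\neq0$. If $\varphi$ or $\varphi'$ vanished on an open set, \eqref{eq:curve} would give
\begin{equation}\label{eq:false}
(r_0+r_1)\,|1-\zeta^2|=2|r_2|
\end{equation}
for an interval of values of $\vartheta$, which is impossible. So we may assume $\varphi\varphi'\neq0$.

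Equations \eqref{eq:theta} imply $\re(\bar\kappa\zeta\varphi\bar\varphi')=0$. Comparing with \eqref{eq:curve}, we find that $\bar\kappa\zeta(1+\bar\zeta^2)$ is real, that is, $c_0(1-|\zeta|^2)=c_1(1+|\zeta|^2)$. Thus $|\zeta|\neq1$, and we may normalize $c_0=1+|\zeta|^2$, $c_1=1-|\zeta|^2$. Then $\kappa=\zeta(1+\bar\zeta^2)$. With $\eta=\re\big((1+\zeta^2)^{-1}\big)$, equations \eqref{eq:dphi} and \eqref{eq:theta} give
\[
\partial\log(\varphi'/\varphi)=a\,(\bar\varphi'/\varphi'-\bar\varphi/\varphi)=2i\eta\,\partial\vartheta\,.
\]
By \eqref{eq:curve}, $\varphi'/\varphi=\pm i\tau(1+\zeta^2)/|1+\zeta^2|$ with $\tau>0$. The argument of this expression has $\vartheta$-derivative $2-2\eta$. Therefore
\[
\partial\log\tau=2i(2\eta-1)\,\partial\vartheta\,.
\]
Now $2\eta\neq1$, because $|\zeta|\ne1$. So the real functions $\tau$ and $\vartheta$ have independent differentials, and $(\tau,\vartheta)$ fills an open subset of the plane. On that set, the modulus of the second equation in \eqref{eq:curve} reads
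\[
(r_0+r_1)^2\,\Big|1-\zeta^2-\tau^2(1-\bar\zeta^2)\frac{1+\zeta^2}{1+\bar\zeta^2}\Big|^2=4r_2^2(1+\tau^2)^2\,.
\]
This is polynomial in $\tau$, so it also holds at $\tau=0$. We obtain \eqref{eq:false} again. Hence $a=0$, and the frames are horizontally parallel.

The diagonal components of the curl equations are
\[
P_i(m_i-n_i)=0\,,\qquad Q_i(m_i+n_i)=0\,.
\]
So $m_i$ and $n_i$ are constant whenever $(P_i,Q_i)\neq0$. This happens for at least one $i\in\{1,2\}$, since $r_1\neq r_2$.

If $P_0=Q_0=0$, then \eqref{eq:alg} and \eqref{eq:dec} show that $(P_i,Q_i)$ is a non-zero multiple of $(q,-p)$ for $i=1,2$, and that $P_1P_2=Q_1Q_2$. Hence $p^2=q^2$ and $P_iQ_i\ne0$. Then $n_1=n_2=0$, which contradicts Lemma \ref{lem:distinct}(3).

Otherwise, Lemma \ref{lem:distinct}(2) applies on both factors. It gives $(m_i)=\pm(n_i)$ with all $n_i\neq0$, so $P=0$ or $Q=0$. By Lemma \ref{lem:rank} only one $E_i$ is non-zero, and by \eqref{eq:dec} it is $E_0$. Then $r_1=r_2$, a contradiction.

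\subsection{The case $c=0$, $r\neq0$ does not occur}

Here $F_+=f\omega_+$, $G_+=f'\omega_+$ and $fF_--f'G_-=r\omega_-$ for functions $f,f'$. By \eqref{eq:nu},
\[
(P_0,Q_0)=(-p,q)\,,\qquad (F,\nu_-)=p+q\,,\qquad (G,\nu_-)=p-q\,.
\]
Hence $\Psi=f'F_-+fG_-$ has a non-zero $\nu_-$ component, and is linearly independent of $\omega_-$. Write $f+if'=\sqrt\varrho\,e^{i\vartheta}$. Computing $\|fF_--f'G_-\|^2$ from \eqref{eq:FG} gives
\begin{equation}\label{eq:rho}
r_0\varrho=r^2+\varrho^2\cos^22\vartheta\,.
\end{equation}

By \eqref{eq:bianchi}, the one-form $u^2_1\gamma_1+v^2_1e_1$ is the $(\gamma_1,e_1)$ part of $\frac{r_0}{r}W-C$. Likewise, $u^1_2\gamma_2+v^1_2e_2$ is the $(\gamma_2,e_2)$ part of $-\frac{r_0}{r}W-C$. Consequently
\[
\dd_V\omega_++C\wedge\omega_+=-\frac{r_0}{r}\,W\wedge\omega_-\,.
\]
The equations for $F_+$ and $G_+$ in \eqref{eq:hor} thus become
\[
\dd_V\varrho\wedge\omega_+=\frac{2\varrho^2\cos^22\vartheta}{r}\,W\wedge\omega_-\,,\qquad \varrho\,\dd_V\vartheta\wedge\omega_+=W\wedge\Psi\,.
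\]
Differentiating \eqref{eq:rho} and wedging with $\omega_+$ shows that $\sin4\vartheta\;W\wedge\Psi$ is a multiple of $W\wedge\omega_-$. On the open set where $W\neq0$, we deduce that $\sin4\vartheta=0$. So $\vartheta$ is locally constant there and $W\wedge\Psi=0$, which is impossible.

Thus $W=0$, that is, $A_N=A_X=0$. By \eqref{eq:bianchi} the frames are horizontally parallel. By \eqref{eq:twist}, $n_0$ is constant. This contradicts Lemma \ref{lem:distinct}(1).

\subsection{The case $r=0$}

Now $r_1=r_2=c$, and Lemma \ref{lem:eta} applies on both factors. So $A_N=A_X=0$, the forms $F_\pm,G_\pm$ are $\dd_V$-closed, and $m_0n_0\neq0$ by \eqref{eq:ray}. Then \eqref{eq:twist} gives $P_0Q_0=0$.

It suffices to prove $\tilde P=\tilde Q=0$. Indeed, then exactly one of $P,Q$ vanishes, say $Q$. We get $p=0$ from Lemma \ref{lem:rank}, and $q^2=r_0+c$ is constant by \eqref{eq:dec}. So suppose that $(\tilde P,\tilde Q)\neq0$. We write $\Phi^\perp$ for the component of $\Phi\in\Lambda^2V$ orthogonal to $\nu_\pm$.

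\begin{itemize}
\item \textbf{Case $c\neq0$, or $F_+=G_+=0$.} We claim that $F$ and $G$ are parallel in horizontal directions, for the connection induced on $V$. The forms $\nu_\pm$ have this property. So does any $\dd_V$-closed section $\Phi$ of $\nu_-^\perp$ with horizontally constant norm. Indeed, its horizontal derivative is $b\otimes J\Phi$ for a one-form $b$, where $J$ rotates the plane $\nu_-^\perp$, and $b\wedge J\Phi=\dd_V\Phi=0$.

If $c\neq0$, then $F_+=f\nu_+$, $G_+=f'\nu_+$ and $fF_--f'G_-=c\nu_-$. Closedness makes $f$ and $f'$ horizontally constant. By \eqref{eq:FG}, so is the Gram matrix of $F_-,G_-$, and hence so are $(F,\nu_-)$ and $(G,\nu_-)$. The claim follows.

If $F_+=G_+=0$, then \eqref{eq:nu} gives $pq=-P_0Q_0=0$, so one of $F\pm G$ lies in $\nu_-^\perp$. It has constant norm, so it is horizontally parallel. The other one is a constant multiple of $\cos\vartheta\,\nu_-+\sin\vartheta\,\Phi$, with $\Phi$ a horizontally parallel unit section of $\nu_-^\perp$. Closedness gives $\dd_V\vartheta=0$, and the claim follows again.

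Restricting $F^\perp$ or $G^\perp$ to slices yields horizontally parallel frames on $N$ and on $X$. In these frames the coefficients of $H$ are horizontally constant. They are therefore constant, because $m_0n_0\neq0$. The curl equations reduce to
\[
C_N\tilde P=\tilde PC_X\,,\qquad C_N\tilde Q=-\tilde QC_X\,.
\]
Here $C_X$ is the symmetric matrix of $\curl$ on the span of $e_1,e_2$, and similarly on $N$. Its trace-free part has eigenvalues $\pm|\sigma_X|$. By \eqref{eq:curv} and \eqref{eq:ray},
\[
n_0\operatorname{tr}C_X=2c+n_0^2\geq2(c+r_0)>0\,,
\]
and the same holds on $N$.

Since $F^\perp,G^\perp\in\Lambda_-$, the matrices $\tilde P$ and $\tilde Q$ are conformal, so each is zero or invertible. If $\tilde P\neq0$, then $C_N$ and $C_X$ are conjugate. So $|\sigma_N|=|\sigma_X|$, whence $m_0^2=n_0^2$, and the inequality above gives $m_0=n_0$. Likewise, $\tilde Q\neq0$ implies $m_0=-n_0$. Together with \eqref{eq:twist}, this shows that one of $P,Q$ vanishes. The other has rank at least two, which contradicts Lemma \ref{lem:rank}.

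\item \textbf{Case $c=0$ and $(F_+,G_+)\neq0$.} As $R=0$, we have $(F_+,G_+)=(f\Phi,f'\Phi)$ and $(F_-,G_-)=(f'\Psi,f\Psi)$ with $\|\Phi\|=1$. Then $(F,G)=0$ gives $ff'=0$. So we may assume $F\in\Lambda_+$ and $G\in\Lambda_-$. By \eqref{eq:nu},
\[
(P_0,Q_0)=(q,-p)\,,\qquad (F,\nu_+)=p+q\,,\qquad (G,\nu_-)=p-q\,.
\]
Hence $pq=0$ and $\|F^\perp\|=\|G^\perp\|\neq0$. By \eqref{eq:twist} and \eqref{eq:ray}, $m_0^2=n_0^2$ and $|\sigma_N|=|\sigma_X|=:|\sigma|$ are constant. The components of $\dd H=\dd\ast H=0$ in $t\wedge z\wedge\Lambda^2V$ are $\mathcal L_zF=\mathcal L_TG$ and $\mathcal L_TF=-\mathcal L_zG$. Their $\Lambda_+$ parts are
\begin{equation}\label{eq:vert}
\nabla_zF+\tfrac12n_0J_X\cdot F=\sigma_N\cdot G\,,\qquad \nabla_TF-\tfrac12m_0J_N\cdot F=-\sigma_X\cdot G\,,
\end{equation}
where an endomorphism $S$ acts by $(S\cdot F)(u,v)=F(Su,v)+F(u,Sv)$.

If $\sigma=0$, then $F$ descends to a closed self-dual form of constant norm on the product of the two orbit spaces. These have curvatures $\mp\frac12n_0^2\neq0$, so the product is conformally flat and scalar-flat. The Weitzenb\"ock formula $\Delta=\nabla^*\nabla-2W^++\frac13\Scal$ for self-dual two-forms \cite{Bourguignon} shows that $F$ is parallel. The holonomy rotates $\nu_+^\perp$, so $F^\perp=0$, a contradiction.

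If $\sigma\neq0$, the $\nu_+$ components of \eqref{eq:vert} show that $(F,\nu_+)$, and hence $\|F^\perp\|$, is constant along $T$ and $z$. Pairing \eqref{eq:vert} with $F^\perp$ gives $(F^\perp,\sigma_N\cdot G)=(F^\perp,\sigma_X\cdot G)=0$. Use eigenframes of $\sigma_N$ and $\sigma_X$, which are parallel along $T$ and $z$ by \eqref{eq:ray}. In them, $G^\perp$ is a multiple of a rotation matrix $R_\phi$, and $F^\perp$ is a multiple of $\mathrm{diag}(1,-1)R_\vartheta$. The two relations become $\cos(\vartheta-\phi)=\cos(\vartheta+\phi)=0$. So $\vartheta$ is constant and $\nabla_zF=0$. Taking norms in \eqref{eq:vert} gives $|n_0|=2|\sigma|$. Then $r_0=0$ by \eqref{eq:ray}, a contradiction.
\end{itemize}
This proves Proposition \ref{prop:time}.\qed

\section{Classification of product solutions}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of the three families satisfies the equations of Proposition \ref{prop:eqs}. For (II), take $p+q=\sqrt2\lambda\cos\theta$, $q-p=\sqrt2\lambda\sin\theta$, $P=q\,\alpha\otimes\beta$ and $Q=-p\,\alpha\otimes\beta$.

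Conversely, suppose first that a solution has flux. Time-like type is an open condition. So by Propositions \ref{prop:null} and \ref{prop:time}, the solution is standard on a dense open subset of $\mathcal U=\{(p,q)\neq0\}$. Hence $\dd p=\dd q=0$ on $\mathcal U$. The components of $\mathcal U$ are then closed in $M$, so $\mathcal U=M$ and $p,q$ are constant. By continuity, (a) or (b) holds on all of $M$. If instead $H$ has no flux and is (anti-)self-dual, then (a) holds trivially.

In case (a) we may assume $p=0$, $Q=0$ and $q=\lambda$. Then $P$ has rank at most one, and $\varepsilon=|P|^2=2\,\Scal^h-3\lambda^2$ is constant. If $\varepsilon=0$, then $P$ has null image and $P^tP=0$, which is (III).

If $\varepsilon\neq0$, write $P=\alpha\otimes\beta$ pointwise, with $|\beta|=1$. By \eqref{eq:ric}, $\alpha\otimes\alpha$ is a tensor on $N$ and $\beta\otimes\beta$ is a tensor on $X$. Fixing $\beta$ at one point of $X$ defines $\alpha$ on all of $N$, and then $\beta=P^t\alpha/\varepsilon$ is a one-form on $X$. Equations \eqref{eq:P} say that $\alpha$ and $\beta$ are co-closed and that $\curl\alpha\otimes\beta=\alpha\otimes\curl\beta$. So they are eigenforms of $\curl$ with a common constant eigenvalue $\mu$.

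If $\mu\neq0$, we obtain (I). If $\mu=0$, apply Lemma \ref{lem:eta} on $X$, with $r_0=\frac12(\lambda^2-\varepsilon)$ and $c=\frac12(\lambda^2+\varepsilon)$. Its second alternative would give $\lambda^2=r_0=-2|\sigma|^2<0$. So $\beta$ is parallel and $\varepsilon=\lambda^2$. After dividing $\alpha$ by $\lambda$, this is (II) with $\theta=\pi/4$.

In case (b), the same argument gives $K=\alpha\otimes\beta$ for unit one-forms on the factors. Equations \eqref{eq:P} and \eqref{eq:Q} together show that both are closed and co-closed. With $\lambda^2=p^2+q^2$, equations \eqref{eq:ric} are those in (II), and $\beta$ is parallel by \eqref{eq:ray}. Finally, $\nu_\chi=\ast\alpha\wedge\alpha$ and $\nu_h=\ast\beta\wedge\beta$, so
\[
H=(\ast\alpha+\ast\beta)\wedge\big((p+q)\alpha+(q-p)\beta\big)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Suppose $p=q=0$. Then $\Sigma=\Scal^h$ is constant and $P^\#=Q^\#$. If $P$ has rank three on an open set, then $Q=\pm P$ there, so $\curl_XP=0$. For fixed $x$, the forms $P^t\gamma_i$ are then a closed coframe on an open subset of $X$. Their Gram matrix is constant by \eqref{eq:ric}. So $h$ is flat there and $P^tP=0$, which is impossible in rank three.

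Thus either $P$ and $Q$ both have rank two and the same kernel, or both have rank at most one. In both cases $Pe=Qe=0$ for some $e\neq0$, and $\Ric^h(e)=\Scal^h\,e$. The other two eigenvalues then add up to zero.

(2) This is clear in families (II) and (III). In family (I) we apply Lemma \ref{lem:eta}. In its first alternative, $X$ fibres locally over a surface of curvature $\lambda^2$ with constant twist $\mu\neq0$. It is thus locally a Berger sphere if $\lambda\ne0$, and the Heisenberg group if $\lambda=0$. In the second alternative, $\varepsilon=-\lambda^2$ and $2n_1n_2=\lambda^2>0$. So the $n_i$ have the same sign, and the Lie algebra is $\mathfrak{su}(2)$ \cite{Milnor}.
\end{proof}

\subsection{Waves}

\begin{prop}
In family {\rm(III)}, near a point where $P\neq0$ there are coordinates $(u,v,r)$ on $N$ such that
\[
\chi=\dd r^2+\dd u\,(2\,\dd v+f_1\,\dd r+f_2\,\dd u)\,,\qquad P=\dd u\otimes\beta\,.
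\]
Here $\beta=\beta_{u,r}$ is a family of co-closed one-forms on $X$, each of constant length, with $\partial_r\beta=\curl\beta$.
\end{prop}

\begin{proof}
Write $P=k\otimes\beta$ with $k$ a null field on $N$. Pairing the curl equation with $k$ gives $k\wedge\dd k=0$, so we may take $k=\dd u$. In a frame as in Section \ref{sec:null}, the remaining equations are $k(\beta)=0$, $s(\beta)=\curl\beta$, $\dv k=0$ and $\dv\beta=0$. As $k$ is a null gradient with zero divergence, the metric induced on the level sets of $u$ is $\dd r^2$ for a function with $k(r)=0$ and $s(r)=1$. Choose $v$ with $k(v)=1$. The length of $\beta$ depends only on the point of $N$, by \eqref{eq:ric}.
\end{proof}

\begin{ep}\label{ep:hopf}
Let $\lambda>0$, and let $X$ be the sphere of radius $2/\lambda$, with an orthonormal Hopf coframe satisfying $\curl\tau_i=\lambda\tau_i$. On $N=\mathbb R^3$, oriented so that $\dd r\times\dd u=\dd u$, the metric $\chi=\dd r^2+2e^{\lambda r}\dd u\,\dd v+f(u,r)\,\dd u^2$ has
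\[
\Ric^\chi=-\tfrac12\lambda^2\chi-\tfrac12(f_{rr}-\lambda f_r)\,\dd u\otimes\dd u\,.
\]
Hence every smooth curve $c\colon\mathbb R\to\mathbb R^3$ gives a wave, with
\[
P=e^{\lambda r}\,\dd u\otimes\sum_ic_i(u)\tau_i\,,\qquad f=-\lambda^{-2}|c(u)|^2e^{2\lambda r}\,.
\]
For $|c|=1$ the metric is null warped $\mathrm{AdS}_3\times S^3$, independently of $c$. This one metric therefore carries a Ricci-flat connection with isotropic, closed and co-closed torsion for each curve in $S^2$. The torsion has the form considered in \cite{MS} only when the curve is constant.
\end{ep}

\begin{remark}\label{rem:open}
The hypothesis of Theorem \ref{thm:main} cannot simply be deleted. Take $X=\mathbb R^3$, $\chi=\dd r^2+2\,\dd u\,\dd v-2r^2\dd u^2$, $p=q=0$, $P=\dd u\otimes\dd y^1$ and $Q=\dd u\otimes\dd y^2$. This is a solution outside the three families. It is still a plane wave with flat $X$. We do not know whether every solution not covered by the theorem is a wave with flat $X$.
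\end{remark}

\appendix
\section{Curvature of horizontally parallel frames}\label{app}

For a horizontally parallel frame on $X$, let $L=\nabla e_0$ on $e_0^\perp$ and write $\nabla_{e_0}e_1=b\,e_2$. Then $\nabla_{e_i}e_j=-\langle Le_i,e_j\rangle e_0$ for $i,j=1,2$. Comparing Lie brackets with the definition of $n_i$ and $v_i$ gives
\[
L=\begin{pmatrix}v_1&-w_2\\ w_1&v_2\end{pmatrix},\qquad b=-w_0\,.
\]
The Riccati equation and a direct computation give the sectional curvatures
\begin{align*}
K_{01}&=-v_1'-v_1^2+w_0w_2+w_1w_2-w_0w_1\,,\\
K_{02}&=-v_2'-v_2^2+w_0w_1+w_1w_2-w_0w_2\,,\\
K_{12}&=-v_1v_2+w_0w_1+w_0w_2-w_1w_2\,.
\end{align*}
On $N$, with $L=\nabla T$, the entries $w_i$ of $L$ and $b$ change sign, and so does each sectional curvature. Adding the curvatures in pairs gives the three eigenvalues in \eqref{eq:curv}. The remaining identity is $\dd(\dd e_0)=0$.

\end{document}
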